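\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RM}{\mathcal{RM}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{0}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{\bf Why does a nonbinary Hamming code have so many weights?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Shi, Li, Neri and Sol\'e that a
$q$-ary Hamming code with $q>2$ has every weight from $3$ up to its length,
the ternary code of length $4$ excepted. For $q\ge 4,$ the weight of a
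codeword is raised by one by adding a codeword of weight $3.$ For $q=3,$
codewords of all the required weights are written down directly. No
recursion on parity check matrices, result on MDS codes, or machine
computation is needed.
\end{abstract}

\section{Introduction}
The question of which weights occur in the classical families of codes has
been taken up by several authors. Ezerman, Grassl and Sol\'e \cite{EGS}
studied it for MDS codes. Shi, Li, Neri and Sol\'e \cite{SLNS} answered it for
the nonbinary Hamming codes and for some Reed-Muller codes, and further
Reed-Muller codes were treated recently in \cite{LLW,SXS}. This note concerns
the main theorem of \cite[Appendix II]{SLNS}: for $q>2,$ the $q$-ary Hamming
code of redundancy $r\ge2$ and length $N$ has the nonzero weights
$3,4,\ldots,N,$ unless $(q,r)=(3,2).$ There are formulas for the weight
distributions of Hamming codes and other perfect codes \cite{EKSS,K}, but to
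obtain the theorem from them one must still decide which coefficients vanish.

The only earlier proof we know is that of \cite{SLNS}, an induction on $r.$
Its base cases are the theorem on the weights of MDS codes of length $q+1$
\cite[Th. 10]{EGS}, and a Magma computation for $(q,r)=(3,3).$ Its inductive
step concatenates $q$ shorter codewords, which are permuted and rescaled,
according to a case analysis, so as to satisfy one more parity check. A sumset
calculation then gives the weights below $N,$ and the weight $N$ has a
construction of its own.

We work instead inside one fixed code. For $q\ge4,$ all we use is that any two
coordinates are covered by a codeword of weight $3.$ This allows us to pass
from the weight $w$ to the weight $w+1.$ For $q=3,$ we substitute into a single
linear relation with four terms. In neither case does the weight $N$ need
separate treatment, and the proof quotes no earlier result.

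Some of the ingredients have precedents. Weights are raised one at a time in
the proof of \cite[Th. 1]{EGS}, for the dual of the repetition code. Our choice
of a scalar outside three forbidden values is the usual way to handle a
triangle in the theory of group connectivity of graphs \cite{JLPT}. In the
ternary case we add codewords with disjoint supports, as is done in
\cite{SLNS}, and we use the lines through a point, which are implicit in the
recursive parity check matrix of that paper.

Section 2 fixes the notation, and Section 3 proves the theorem. Section 4
applies the same argument to a family of Reed-Muller codes. Section 5 sums up
and raises two questions.

\section{Definitions and Notation}
\subsection{Linear codes}
By a {\bf code} of length $n$ we mean a subspace $C$ of $\F_q^n.$ The
{\bf support} of $\bc\in C$ is the set $\{i\mid c_i\ne0\},$ and its size is the
{\bf weight} of $\bc.$ We write $wt(C)$ for the set of weights of the codewords
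of $C,$ zero included.

\subsection{Hamming codes}
Let $r\ge2.$ A {\bf point} is a one-dimensional subspace $\pt{\bx}$ of
$\F_q^r.$ There are $N=\frac{q^r-1}{q-1}$ points, say
$\pt{\bh_1},\ldots,\pt{\bh_N},$ and the {\bf Hamming code} is
$$\HH_r(q)=\{\bc\in\F_q^N\mid c_1\bh_1+\cdots+c_N\bh_N=\bz\}.$$
A {\bf relation} with $w$ terms is an equation $\bx_1+\cdots+\bx_w=\bz$ whose
terms are nonzero vectors lying on $w$ distinct points. The nonzero vectors
$c_i\bh_i$ attached to a codeword form a relation, and every relation arises in
this way. Thus $w\in wt(\HH_r(q))$ if and only if there is a relation with $w$
terms.

\begin{lemma}\label{lem:three}
The code $\HH_r(q)$ has no codeword of weight $1$ or $2,$ and any two
coordinates lie in the support of a codeword of weight $3.$
\end{lemma}

\begin{proof}
For $i\ne j,$ the vectors $\bh_i,\bh_j$ are linearly independent. This excludes
the weights $1$ and $2,$ and shows that $\bh_i+\bh_j+(-\bh_i-\bh_j)=\bz$ is a
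relation.
\end{proof}

\section{The Main Theorem}
We first deal with the fields that have at least four elements.

\begin{proposition}\label{prop:large}
Let $q\ge4,$ and let $C$ be a code of length $n\ge3$ over $\F_q$ in which any
two coordinates lie in the support of a codeword of weight $3.$ Then
$wt(C)\supseteq\{3,4,\ldots,n\}.$
\end{proposition}

\begin{proof}
The weight $3$ occurs by hypothesis. Let $\bc\in C$ have weight $w,$ with
$3\le w<n.$ Pick $i,j$ with $c_i\ne0$ and $c_j=0,$ and a codeword $\bt$ of
weight $3$ with support $\{i,j,k\}.$ Consider $\bc+\lambda\bt,$ where
$\lambda\in\F_q$ is chosen as follows.
\begin{enumerate}
\item[(i)] If $c_k=0,$ take $\lambda=-c_i/t_i.$ The support gains $j$ and $k,$
and loses $i.$
\item[(ii)] If $c_k\ne0,$ take $\lambda\notin\{0,-c_i/t_i,-c_k/t_k\},$ which is
possible as $q\ge4.$ The support gains $j,$ and loses nothing.
\end{enumerate}
Either way, the codeword $\bc+\lambda\bt$ has weight $w+1.$
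\end{proof}

Over $\F_3$ there may be no scalar left to choose in (ii). Here the codewords
can be given explicitly.

\begin{proposition}\label{prop:ternary}
For $r\ge3,$ we have $wt(\HH_r(3))\supseteq\{4,5,\ldots,N\}.$
\end{proposition}

\begin{proof}
Take linearly independent $\bu_1,\bu_2,\bu_3\in\F_3^r,$ and define $\be$ by
\begin{equation}\label{eq:four}
\be+\bu_1+\bu_2+\bu_3=\bz.
\end{equation}
The lines through $\pt{\be},$ that is, the two-dimensional subspaces containing
$\be,$ partition the other $N-1$ points into {\bf triples}
$\{\pt{\bx},\pt{\bx+\be},\pt{\bx-\be}\}.$ Any three terms of (\ref{eq:four})
are independent, so $\pt{\bu_1},\pt{\bu_2},\pt{\bu_3}$ belong to three
different triples. In characteristic $3,$ we have
$$\bx=(-\bx-\be)+(-\bx+\be)=(-\bx)+(\bx+\be)+(\bx-\be).$$
Hence each $\bu_i$ can be written as a sum of one, two or three vectors, as we
please, lying on distinct points of its own triple. Substituting into
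(\ref{eq:four}), we obtain relations with $4,5,\ldots,10$ terms.

There remain $(N-10)/3$ triples, each of which carries a relation
$$\bx+(\bx+\be)+(\bx-\be)=\bz.$$
Adding $b$ of these gives all the weights $a+3b$ with $4\le a\le10$ and
$0\le b\le(N-10)/3,$ that is, all the integers from $4$ to $N.$
\end{proof}

Together, the two propositions yield the theorem of Shi, Li, Neri and Sol\'e.

\begin{theorem}\label{thm:main}
For all prime powers $q>2$ and all integers $r\ge2$ with $(q,r)\ne(3,2),$ we
have
$$wt(\HH_r(q))=\left\{0,3,4,\ldots,\frac{q^r-1}{q-1}\right\}.$$
In the remaining case, $wt(\HH_2(3))=\{0,3\}.$
\end{theorem}

\begin{proof}
By Lemma \ref{lem:three}, the weight $3$ occurs and the weights $1,2$ do not.
The first statement now follows from Lemma \ref{lem:three} and Proposition
\ref{prop:large} if $q\ge4,$ and from Proposition \ref{prop:ternary} if $q=3.$

For $(q,r)=(3,2)$ we have $N=4.$ If $\bx,\by$ were two terms of a relation with
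four terms, the other two would be $\pm(\bx+\by)$ and $\pm(\bx-\by).$ Whatever
the signs, their sum is $\pm2\bx$ or $\pm2\by,$ and not $-\bx-\by.$ So the
weight $4$ does not occur.
\end{proof}

\noindent{\bf Example.} Let $q=r=3,$ and let $\bu_1,\bu_2,\bu_3$ be the standard
basis, so that $\be=222.$ The choice $a=10,$ $b=1$ gives the relation
$$222+(200+022+211)+(020+202+121)+(002+220+112)+(120+012+201)=\bz,$$
hence a codeword of full weight $13.$

\section{Reed-Muller codes}
Proposition \ref{prop:large} is not tied to Hamming codes. The Reed-Muller code
$\RM_q(m(q-1)-2,m)$ is the dual of the first order code $\RM_q(1,m)$
\cite{DGM}. In other words, it has a parity check matrix whose columns are the
vectors $(1,\bx),$ for $\bx\in\F_q^m.$

\begin{corollary}
For $q\ge4$ and $m\ge1,$ we have
$wt(\RM_q(m(q-1)-2,m))=\{0,3,4,\ldots,q^m\}.$
\end{corollary}

\begin{proof}
Two distinct columns $(1,\bx),(1,\by)$ are independent, so the weights $1,2$ do
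not occur. For $\alpha\ne0,1,$ the vector $\alpha(1,\bx)+(1-\alpha)(1,\by)$ is
a third column, so Proposition \ref{prop:large} applies.
\end{proof}

\noindent{\bf Remark.} This statement is known. It was obtained by induction on
$m$ in \cite[Appendix I]{SLNS} for $q\ge5,$ and in \cite[\S4.1]{SXS}, starting
from a Magma computation, for $q=4.$

\section{Conclusion and open problems}
The weights of the nonbinary Hamming codes have been derived here from the
definition of these codes alone. One argument needs $q\ge4$ and the other needs
$r\ge3,$ and the only code that escapes both is the exception $\HH_2(3).$

Two questions suggest themselves. Which ternary codes, besides $\HH_2(3),$ have
every pair of coordinates covered by a codeword of weight $3,$ and yet miss a
weight between $3$ and their length? Is there an equally simple condition on
the codewords of minimum weight $d\ge4$ that forces all the weights from $d$ to
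the length?

\end{document}
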